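# Non-volatile phase-change switching in 2D via soft interactions with thin barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that heat pulses can switch two-dimensional cluster-forming particles between a crystal and an amorphous state that outlasts the run. We prove that a modified interaction gives a memory with unlimited retention. Thin logarithmic barriers added to a soft pair potential produce an exact kinetic transition at a temperature $T_*$ equal to their prefactor. Below $T_*$ the neighbor network is conserved forever. Above it the dynamics is ergodic, and it tends to that of the original potential as the barriers narrow. For steep cores at high density we establish the whole writing cycle. A melting pulse leaves a permanently amorphous state, and a moderate pulse, whose duration does not depend on the system size, leaves a permanent, locally triangular cluster crystal. Barriers truncated at a finite height give exponentially long retention with the same writing time.

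&nbsp;

A phase-change memory needs a material that orders readily when it is warmed and never orders when it is stored [1]. These demands are hard to reconcile in two dimensions, where identical particles crystallize easily and the usual remedy, polydispersity, also obstructs the writing of the crystal.

Bounded potentials whose Fourier transform has a negative part offer a way around this conflict. At high density they gather the particles into clusters [2], and for penetrable spheres the ground states are known to be close-packed cluster crystals [3]. Such systems also form glasses [4], even when they are monodisperse, because a quench can freeze unequal cluster occupations [5]. Díaz-Méndez et al. [6] used this to switch a simulated layer with the potential $1/(1+r^6)$ between a crystal and a glass by heat pulses. Their glass had not crystallized at times of order $10^5$, and they singled out its lifetime as a key quantity to establish. Later simulations added pinning [7]. To our knowledge, neither the switching nor the retention has been proved for any potential of this kind.

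Here we prove both, for a monodisperse system with an isotropic pair interaction and no substrate. We find that steep soft cores alone are volatile: at any positive temperature in the crystalline range, they order in a time that does not grow with the system. Two thin barriers near the edge of the core remove this volatility completely.

The mechanism is simple. Near a barrier $-T_*\ln|r-a|$, a pair has Boltzmann weight $|r-a|^{T_*/T}$. The resistance to diffusion across $r=a$ is the integral of the inverse weight, which is finite exactly when $T>T_*$. This is the classical criterion for a Bessel process to reach the origin [8]. Thin barriers were used to prolong colloidal bonds without changing the thermodynamics in Refs. [9], and their permeable and impermeable limits for one diffusing particle were classified in Ref. [10]. Our contribution is to show that, in the many-body system, they allow both phases to be written and kept.

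We consider $N=\rho L^2$ particles in a periodic square of side $L$, with energy $H=\sum_{i<j}U(r_{ij})$ and

$$U(r)=u(r)+T_*\sum_{a\in\mathcal A}\max\Big\{0,\ \ln\frac{w}{|r-a|+\eta}\Big\}. \tag{1}$$

The core $u\ge0$ is bounded and Lipschitz, and $r_{ij}$ is the minimum-image distance. The set $\mathcal A$ of barrier radii is finite, the intervals $[a-w,a+w]$ are disjoint and lie in $(0,L/2)$, and $0\le\eta<w<1$. For $\eta>0$ the potential is bounded and the barriers have height $h=T_*\ln(w/\eta)$. For $\eta=0$ they are singular but integrable.

The particles follow the overdamped Langevin equation $d\mathbf r_i=-\nabla_iH\,dt+\sqrt{2T}\,d\mathbf B_i$, and all initial laws have densities. Write $W=e^{-H/T}$ and let $\pi\propto W$ be the Gibbs measure. For every $\eta\geq0$ the process is defined by the closure, from smooth functions, of the Dirichlet form $\mathcal E(g)=T\int|\nabla g|^2d\pi$. This form is closable because $W$ is continuous and positive almost everywhere [11].

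We use two standard facts. First, if a Lipschitz function $g$ is at least $1$ on a closed set, the capacity bound [11] for the stationary process reads

$$\mathbb P_\pi(\text{the set is hit by time }t)\le e\Big[t\,\mathcal E(g)+\int g^2d\pi\Big]. \tag{2}$$

Second, let $\mathrm{Ent}$ denote relative entropy and let $g_t^2$ be the density, with respect to $\pi$, of the law $f_t$. Then [12]

$$\mathrm{Ent}(f_t|\pi)+4\int_0^t\mathcal E(g_s)\,ds\le \mathrm{Ent}(f_0|\pi). \tag{3}$$

In particular, the free energy per particle $F=[\langle H\rangle+T\,\mathrm{Ent}(f|\text{uniform})]/N$ does not increase at fixed $T$. Both of its terms are nonnegative, and $\mathrm{Ent}(f|\pi)\le NF/T$.

The bit is read from the structure factor $S(\mathbf k)=|\sum_je^{i\mathbf k\cdot\mathbf r_j}|^2/N$. Let $a$ be the smallest barrier radius, and let $\nu(\mathbf z)$ count the particles within $a/2$ of $\mathbf z$. Its spatial mean is $\bar\nu=\pi a^2\rho/4$. By Parseval's identity, the total intensity scattered by disks of diameter $a$ is

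$$Q=\frac1N\sum_{\mathbf k\ne0}S(\mathbf k)\Big[\frac{4J_1(ka/2)}{ka}\Big]^2=\frac{1}{L^2\bar\nu^2}\int\nu^2\,d\mathbf z-1 . \tag{4}$$

A small $Q$ bounds all Bragg peaks with $k$ below the first zero $7.66/a$ of the form factor. For $a\le1$ this includes the first shell $k=4\pi/\sqrt3$ of the unit triangular lattice.

To describe local order, we call a configuration *$\varepsilon$-crystalline* if some particles can be designated as centers of disjoint clusters so that all but $\varepsilon N$ particles have the following properties.

- The particle belongs to a cluster and lies within $\varepsilon$ of its center.
- Within distance $1/\varepsilon$ of the particle, the centers match a unit triangular lattice up to displacements $\varepsilon$.
- The occupations of those centers differ by a factor of at most $1+\varepsilon$.

The cluster of such a particle has local hexatic order $1-O(\varepsilon^2)$, as measured by the parameter $\Psi_6$ of Ref. [6].

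Our first result locates the transition.

**Theorem 1.** *Fix the cell and the core.*

*(a) If $\eta=0$ and $T\le T_*$, then almost surely no pair distance ever reaches a barrier radius. The graphs $\{ij:r_{ij}<a\}$, $a\in\mathcal A$, are therefore conserved.*

*(b) If $T>T_*$, every initial law converges to $\pi$ in total variation. As $w\to0$, the law at each fixed time converges in total variation to the one obtained with $u$ alone.*

*(c) If $T<T_*$ and $\lambda<1/T-1/T_*$, the probability that any of these graphs changes before time $e^{\lambda h}$ tends to zero as $h\to\infty$ at fixed $w$. This is uniform over initial laws with bounded $F$.*

The amorphous state is written from a melt. For $1\le\kappa\le2$, a *$\kappa$-melt* is a law under which each particle, given all the others, has density at most $\kappa/L^2$, or a mixture of such laws. There are two ways to produce one.

- An ideal hot pulse is free diffusion, the idealization $T_p\to\infty$ at fixed product $A=T_p\tau_p$ of temperature and duration. From any configuration it gives $\kappa=\sum_{\mathbf m\in\mathbb Z^2}e^{-4\pi^2|\mathbf m|^2A/L^2}$.
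- The Gibbs state at a high finite $T_p$ is a melt with $\kappa=\exp(\rho\int U\,d^2r/T_p)$, by Jensen's inequality. A long pulse approaches it by Theorem 1(b).

**Theorem 2.** *Let $\eta=0$, $\rho a^2\ge1$ and $L\ge6a$. For any core, a $\kappa$-melt quenched to $T\le T_*$ satisfies*

$$\mathbb E\sup_{t\ge0}Q(t)\le\kappa\big[1+40(\rho a^2)^{-1/4}\big]-1. \tag{5}$$

For the crystal we need a condition on the core. We call $u$ *$\delta$-steep* if $0\le u\le1$ and

$$u\ge1-\delta\ \ (r<1),\qquad u\le\delta\ \ (r\ge1+\delta),\qquad u=0\ \ (r\ge2).$$

An example is $[1+(r/r_0)^p]^{-1}$ with $r_0=1+\delta/2$ and large $p$, cut off continuously at $r=2$. When $\delta$ and $wT_*$ are small, $U$ is close in $L^1$ to the penetrable-disk potential, so its Fourier transform has a negative minimum.

**Theorem 3.** *For every $0<\varepsilon<0.1$ there are $\beta,\delta,\theta>0$ and an integer $\ell$ with the following property. Take a $\delta$-steep core and*

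$$\mathcal A=\{1-\beta,1+\beta\},\qquad w\le\delta,\qquad\rho\ge2/\delta^2,\qquad0\le T_*<T_p\le\theta\rho .$$

*For every $K$ there is a time $\tau$, independent of $L$ and $\eta$, such that the following holds whenever $L$ is a multiple of $2\ell$.*

*Start from any law with $F\le K$ at temperature $T_p$. Apply a pulse at $T_p$ whose duration is drawn uniformly from $[0,\tau]$. With probability at least $1-\varepsilon$, the resulting configuration is $\varepsilon$-crystalline and*

$$Q\ge\frac{2\sqrt3}{\pi}-1-\varepsilon\approx0.103-\varepsilon. \tag{6}$$

*If $\eta=0$ and the system is then kept at $T\le T_*$, both properties hold forever.*

*In a given cell, any sufficiently long pulse of fixed duration also works.*

These results give a complete cycle. Take the parameters of Theorem 3 with $\eta=0$ and an operating temperature $0<T_0\le T_*$. Choose $\rho$ large and $\kappa$ close to $1$, so that the right side of Eq. (5) is at most $\varepsilon^2$. An ideal hot pulse then gives $Q\le\varepsilon$ for all later times with probability at least $1-\varepsilon$, whatever the previous state.

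A melt has $F\le\frac12\kappa\rho\int U\,d^2r+T_0\ln\kappa$ at $T_0$. Storage does not raise $F$, and heating to $T_p$ multiplies it by at most $T_p/T_0$. Theorem 3 therefore applies with a constant $K$ that depends neither on $L$ nor on the storage time. Each write fails with probability at most $\varepsilon$, storage adds no errors, and the cycle can be repeated indefinitely. The ratio $T_p/T_0$ can be arbitrarily close to $1$.

*Proof of Theorem 1.* Put $\alpha=T_*/T$. Every term of $H$ is nonnegative, so $W\le[(|r_{ij}-a|+\eta)/w]^\alpha$ for each pair and radius. In this proof, constants $C$ may depend on the cell and on $w$, but not on $\eta$.

For (a) we use the logarithmic cutoff familiar from non-collision problems [13]. Let $g$ be the function of $s=|r_{ij}-a|$ that equals $1$ for $s\le b^2$, vanishes for $s\ge b$, and is linear in $\ln s$ in between. Since $\alpha\ge1$,

$$\mathcal E(g)\le \frac{C}{\ln^2b}\int_{b^2}^bs^{\alpha-2}ds\le\frac C{|\ln b|},\qquad\int g^2d\pi\le Cb .$$

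Letting $b\to0$ in Eq. (2) shows that the stationary process never reaches $r_{ij}=a$. The same follows for any initial law with a density.

For (c), take $g=\max(0,1-s/\eta)$. Then $\mathcal E(g)\le C(\eta/w)^{\alpha-1}$ and $\int g^2d\pi\le C\eta$. Summing Eq. (2) over pairs and radii, the stationary probability of a change by time $t$ is at most

$$q=C\big[t\,e^{-h(1/T-1/T_*)}+\eta\big].$$

This tends to zero for $t=e^{\lambda h}$. The path law has relative entropy at most $NF/T$ with respect to the stationary one. By the entropy inequality, its probability of a change is at most $(NF/T+\ln2)/\ln(1/q)$.

For (b), join two configurations by a segment $x_s=(1-s)x+sx'$. For almost all endpoints, it meets the hypersurfaces $r_{ij}=a$ finitely often, transversally, and one at a time. Indeed, $r_{ij}^2$ is piecewise quadratic in $s$. Given two different pairs, we can translate the path of a particle that belongs to only one of them, and the translations that produce a tangency or a simultaneous crossing form a null set. The same holds when only some particles move, for the pairs that contain a moving particle.

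Thus $1/W(x_s)$ has at worst finitely many singularities $|s-s_0|^{-\alpha}$. It is integrable because $\alpha<1$.

Let $g$ be in the domain of $\mathcal E$. A subsequence of its smooth approximants satisfies $\int|\nabla(g_n-g)|^2W\,ds\to0$ on almost every segment. The Cauchy–Schwarz inequality then gives, for almost all endpoints,

$$g(x')-g(x)=\int_0^1(x'-x)\cdot\nabla g(x_s)\,ds. \tag{7}$$

Hence $\mathcal E(g)=0$ only for constants. The spectral theorem gives convergence to equilibrium in $L^2(\pi)$, and approximation extends it to all densities in $L^1$.

The limit $w\to0$ follows the monotone convergence method for quadratic forms [14]. First take $\eta=0$. For bounded $\phi$ and $\mu>0$, let

$$j_w=\min_g\int\big[T|\nabla g|^2+\mu(g-\phi)^2\big]W_w\,dx,$$

and define $j_u$ in the same way with the weight $W_u$ of the core alone. As $w\downarrow0$, the weights $W_w$ increase to $W_u$ almost everywhere, so $j_w$ increases and stays below $j_u$.

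For each fixed $w_1$, the minimizers with $w\le w_1$ are bounded in the form domain of $w_1$. A diagonal subsequence converges weakly to a function $g$ in all these domains. By lower semicontinuity and monotone convergence, the integral for $g$ with weight $W_u$ is at most $\lim j_w$. In particular $\nabla g\in L^2$, and Eq. (7) shows that $g\in H^1$. So $g$ is admissible for $j_u$, and $j_w\to j_u$. For $\eta>0$ the minimum lies between these two values and has the same limit.

Let $P_t=e^{t\mathcal L}$ be the semigroup. We have $j_w=\mu\langle\phi,\phi\rangle-\mu^2\langle\phi,(\mu-\mathcal L)^{-1}\phi\rangle$, with scalar products weighted by $W_w$. The Stieltjes transforms of the spectral measures therefore converge, and so does $\langle\phi,P_t\phi\rangle$. Polarization gives weak convergence of $P_t\phi$, and the same statement at time $2t$ gives convergence of its norm. Thus $P_t\phi$ converges in $L^2$, and the laws converge in total variation. ∎

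The last argument also shows that the dynamics at $\eta=0$ is the limit of the bounded ones. The minimum is an infimum over smooth functions, which commutes with the decreasing limit $\eta\downarrow0$.

*Proof of Theorem 2.* Rescale lengths so that $a=1$. Let $\omega_i$ be the size of the largest clique containing $i$ in the graph $\{r_{ij}<1\}$. The particles inside an open disk of unit diameter form a clique, so

$$\int\nu^2d\mathbf z=\sum_i\int_{|\mathbf z-\mathbf r_i|<1/2}\nu\,d\mathbf z\le\frac\pi4\sum_i\omega_i,\qquad\text{that is,}\qquad Q+1\le\frac1{N\bar\nu}\sum_i\omega_i .$$

The right side is conserved by Theorem 1(a). It remains to estimate it in the melt, which we do by the isodiametric argument used for random geometric graphs [15].

Condition on $\mathbf r_i$ and draw a square grid of mesh $\sigma=\rho^{-1/4}\le1$. At most $\pi(1+\sqrt2\sigma)^2/\sigma^2$ squares meet the unit disk around $\mathbf r_i$. The number $n_c$ of other particles in a square is stochastically dominated by a binomial variable of mean at most $\kappa\rho\sigma^2$. Hence $\mathbb E(n_c-\kappa\rho\sigma^2)_+\le\sigma\sqrt{\kappa\rho}$.

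The squares occupied by a clique form a set of diameter at most $1+2\sqrt2\sigma$. A planar set of diameter $D$ has area at most $\pi D^2/4$. Therefore

$$\mathbb E\,\omega_i\le1+\kappa\rho\,\frac\pi4(1+2\sqrt2\sigma)^2+\frac{\pi(1+\sqrt2\sigma)^2}{\sigma}\sqrt{\kappa\rho}\le\kappa\bar\nu\,(1+40\sigma).\qquad∎$$

Theorem 3 needs two lemmas. Divide the cell into square blocks of side $\ell$. For a block with $n\ge1$ particles, let $d_i$ count the particles of the block at distance less than $1$ from $i$, including $i$ itself. Put

$$P=\sum_id_i,\qquad M=\frac{2(\ell+1)^2}{\sqrt3}.$$

Call the block *good* if $P\le(1+40\delta)n^2/M$. The first lemma shows that good blocks are crystalline, and the second that the pulse makes most blocks good.

**Lemma 1.** *Fix $R\ge5$ and $0<\beta<0.01$, and take $\delta$ small and $\ell$ large enough. Every good block contains a set $I$ of particles, the centers, with mutual distances at least $1$ and the following property. Let the cluster of $p\in I$ consist of the $o_p$ particles of the block within $\beta/4$ of $p$. Then all but $\beta n$ particles are settled, meaning that:*

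- *the particle belongs to a cluster and is farther than $R+1$ from the block boundary;*
- *within distance $R$ of it, the centers match a unit triangular lattice up to displacements $\beta/20$;*
- *those centers satisfy $|o_p-n/M|\le\beta n/M$.*

*Proof.* Place the block in a torus of side $\ell+1$, which creates no new distances below $1$. Constants $C$ in this proof depend only on $R$ and $\beta$.

The occupations of the grid squares of side $1/2$ satisfy $\sum n_c^2\le P\le2n^2/M$. By the Cauchy–Schwarz inequality, any region $D$ with unit neighborhood $D^+$ satisfies

$$\#\{\text{particles in }D\}\le n\sqrt{8|D^+|/M}. \tag{8}$$

We select the centers by the Caro–Wei construction [16]. Order the particles at random, and put $i$ in $I$ if it precedes all others at distance less than $1$. Then $\mathbb P(i\in I)=1/d_i$, and

$$\mathbb E|I|=\sum_i\frac1{d_i}\ge\frac{n^2}P\ge(1-40\delta)M .$$

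For a planar set with mutual distances at least $1$, every Voronoi cell has area at least $\sqrt3/2$, with equality only for the regular hexagon of inradius $1/2$ [17]. Thus $|I|\le M$, and the expected total excess area of the cells is at most $40\delta M$.

Call a point *sound* if $I$ matches a unit triangular lattice up to $\beta/20$ within distance $R$ of it. There are $\gamma>0$ and $R'$ such that a point is sound whenever all cells within $R'$ of it have excess area below $\gamma$. Otherwise, take counterexamples with $\gamma\to0$ and $R'\to\infty$. Their cells have bounded diameter, since they are convex, have bounded area and contain a disk of radius $1/2$. A subsequence then converges to a set whose cells are all regular hexagons. That set is a triangular lattice, a contradiction.

The cells with excess at least $\gamma$ have expected total area at most $C\delta M$. The $(R'+1)$-neighborhood of a cell lies in its dilation by the factor $2R'+3$. Let $b$ count the particles that are at unsound points or within $R+1$ of the block boundary. Equation (8) gives

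$$\mathbb E\,b\le Cn\sqrt{\delta+1/\ell}.$$

Let $X_j$ count the centers at distance less than $1$ from particle $j$. Then

$$\mathbb E\sum_jX_j=\sum_id_i\,\mathbb P(i\in I)=n .$$

A particle not counted in $b$ is at some distance $r\le1/\sqrt3$ from the nearest lattice site, so it has $X_j\ge1$. If it belongs to no cluster, then $r\ge\beta/5$. A second site is then at distance at most $(1-\sqrt3r+r^2)^{1/2}\le1-r/2$, and so $X_j\ge2$.

If $c$ counts these last particles, then $\sum X_j\ge n-b+c$, and hence $\mathbb E\,c\le\mathbb E\,b$. We can therefore fix an ordering with $b+c\le\xi n$, where $\xi=2C\sqrt{\delta+1/\ell}$.

Finally, $\sum o_p\ge(1-\xi)n$, $\sum o_p^2\le P$ and $|I|\le M$. These imply

$$\sum_p(o_p-n/M)^2\le(40\delta+2\xi)\,n^2/M .$$

At most $(40\delta+2\xi)M/\beta^2$ centers violate the occupation bound. By Eq. (8), at most $Cn\sqrt{40\delta+2\xi}$ particles lie within $R+1$ of them. All the discarded fractions vanish as $\delta\to0$ and $\ell\to\infty$. ∎

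**Lemma 2.** *Let $\beta<0.01$ and $\delta\le\beta/6$. Take $\ell$ large and then $\theta$ small. Under the conditions of Theorem 3, there is a $\tau$ independent of $L$ and $\eta$ for which the expected number of particles outside good blocks at the end of the pulse is at most $5\delta N$.*

*Proof.* We use the entropy production method [18], with the segments of Eq. (7) as comparison paths. Write $T=T_p$. Throughout the pulse, $\langle H\rangle\le KN$ and $\mathrm{Ent}(f_t|\text{uniform})\le KN/T$.

We first discard blocks with extreme populations. Those with $n<\delta\rho\ell^2$ hold at most $\delta N$ particles. Subdividing into squares of side $1/2$ gives

$$\sum_{\rm blocks}n^2\le4\ell^2\sum_{\rm blocks}P\le4\ell^2(N+3H).$$

So blocks with $n>n_{\max}=4\ell^2(1+3K)/\delta$ hold at most $\delta N$ particles on average. For large $\ell$ we have $M\le2\ell^2$, so the remaining blocks have $n\ge M/\delta$.

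Next we build a set of low-energy configurations. In a block $B$, take the sites of a triangular lattice of spacing $1+3\delta$ that lie at least $3$ from the boundary. For large $\ell$ there are $m\ge(1-8\delta)M$ of them. Assign the $n$ particles to the sites as evenly as possible, and let $\mathcal T\subset B^n$ be the set in which each lies within $\delta$ of its site. Its volume is $(\pi\delta^2)^n$.

Let $H_B$ be the energy of all pairs with at least one particle in $B$. On $\mathcal T$ no such pair feels a barrier, since distances between neighboring clusters lie in $[1+\delta,1+5\delta]$. Each particle interacts with at most $n/m$ others in its own cluster. It also interacts with at most twelve other clusters, each of size at most $2n/m$, with strength at most $\delta$ per pair. Thus

$$H_B\le\frac{n^2}{2m}(1+24\delta)\le\frac{n^2}{2M}(1+35\delta)\qquad\text{on }\mathcal T .$$

If the block is not good, then $n\ge M/\delta$ gives

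$$H_B\ge\frac{1-\delta}2(P-n)\ge\frac{n^2}{2M}(1+37\delta).$$

The difference $\Delta$ between these energies satisfies

$$\Delta/T\ge\frac{\delta n^2}{MT}\ge\frac{n\delta^2}{2\theta}.$$

Choose $\theta$ so that $e^{\delta^2/2\theta}\ge4\ell^2/(\pi\delta^3)$. Then

$$4\Big(\frac{\ell^2}{\pi\delta^2}\Big)^ne^{-\Delta/T}\le\delta. \tag{9}$$

Now move the particles of $B$ along a segment from $x$ to $x'\in\mathcal T$, keeping the others fixed. Define the resistance

$$\Omega(x,x')=\int_0^1e^{H_B(x_s)/T}ds,$$

with $H_B$ evaluated at $\eta=0$, where it is largest. Since $T>T_*$, the argument leading to Eq. (7) shows that $\Omega$ is finite almost everywhere.

Call a block in the retained population range *regular* if, for every labeling of its particles, $\Omega\le\Omega_0$ for at least half of the volume of $x'\in\mathcal T$. Call it *irregular* otherwise. This depends only on the particles within distance $2$ of the block. Under a Poisson process of density $\rho$, the probability $q$ of an irregular block tends to zero as $\Omega_0\to\infty$.

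The uniform law is this Poisson process conditioned on having $N$ points, an event of probability at least $e^{-N}$. The unlabeled configuration therefore has relative entropy at most $(K/T+1)N$ with respect to the Poisson process.

Split the blocks into four sublattices of spacing $2\ell$. Within each, the irregularity events are independent under the Poisson law. Apply the entropy inequality

$$\zeta\,\mathbb EY\le\mathrm{Ent}+\ln\mathbb E_{\rm Poisson}e^{\zeta Y}$$

to the number $Y$ of irregular blocks in each sublattice, with $\zeta=\ln(1/q)$. The expected total number of irregular blocks is at most

$$\frac{4(K/T+1)N+(L/\ell)^2\ln2}{\ln(1/q)}.$$

Each holds at most $n_{\max}$ particles. We can thus fix $\Omega_0$, independently of $L$ and $\eta$, so that irregular blocks hold at most $\delta N$ particles on average.

It remains to treat regular blocks that are not good. Fix the labels of the particles in $B$ and the positions of all others. Let $g=g_t$, and let $\nabla_B$ be the gradient in the coordinates of the particles in $B$. Take such a block configuration $x$, and $x'\in\mathcal T$ with $\Omega\le\Omega_0$. We have

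$$W(x)\le e^{-\Delta/T}W(x'),\qquad W(x)\int_0^1\frac{ds}{W(x_s)}\le\Omega_0,\qquad|x-x'|^2\le2n\ell^2 .$$

Equation (7) and the Cauchy–Schwarz inequality give

$$(g^2W)(x)\le2e^{-\Delta/T}(g^2W)(x')+4n\ell^2\Omega_0\int_0^1(|\nabla_Bg|^2W)(x_s)\,ds .$$

Integrate over these $x$ and $x'$. In the last term, replace by $x_s$ the endpoint that has weight at least $1/2$, which costs a Jacobian of at most $4^n$. With Eq. (9), the result is

$$\int_{\text{regular, not good}}g^2W\le\delta\int_{B^n}g^2W+C\int_{B^n}|\nabla_Bg|^2W,$$

where $C$ depends only on $\ell$, $\delta$, $n_{\max}$ and $\Omega_0$.

Multiply by $n$, integrate over the outside particles, and sum over labels and blocks. The expected number of particles in regular blocks that are not good is at most

$$\delta N+Cn_{\max}\int|\nabla g_t|^2d\pi .$$

By Eq. (3), the average of the last integral over $t\in[0,\tau]$ is at most $NK/(4T^2\tau)$. Taking $\tau\ge Cn_{\max}K/(4T^2\delta)$ bounds this fifth contribution by $\delta N$. ∎

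*Proof of Theorem 3.* Put $R=\lceil2/\varepsilon\rceil+10$. Choose $\beta$ small in terms of $\varepsilon$, then $\delta\le\varepsilon\beta/6$ small, $\ell$ large and $\theta$ small as the lemmas require. By Lemma 2 and Markov's inequality, with probability at least $1-\varepsilon$ at most $\beta N$ particles lie outside good blocks. By Lemma 1, at least $(1-2\beta)N$ particles are then settled. We keep the centers and clusters of the good blocks fixed from now on.

We show that the conclusions hold for every configuration with the same two graphs. This covers the end of the pulse and, by Theorem 1(a), all of the storage.

Take a settled particle $j$, and the hexagonal patch of centers within $R-2$ lattice steps of its own center. Neighboring centers of the patch have distances in $(1-\beta,1+\beta)$, and all other pairs in it are farther apart than $1+\beta$. The two graphs preserve both conditions. Every elementary triangle therefore remains equilateral up to $O(\beta)$. Two triangles that share an edge cannot fold onto each other, because their opposite vertices stay more than $1+\beta$ apart. Gluing the triangles shows that the patch remains within $C_R\beta$ of a rigid copy of the lattice patch.

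The distances from $j$ to the six centers around its own also stay in $(1-\beta,1+\beta)$. This keeps $j$ within $C\beta$ of its center. Any center outside the patch stays more than $1+\beta$ from all interior centers of the patch, so it cannot come within $1/\varepsilon$ of $j$. The occupations do not change. For small $\beta$, the configuration is thus $\varepsilon$-crystalline.

The centers of settled particles remain more than $a=1-\beta$ apart. By the Voronoi bound there are at most $2L^2/(\sqrt3a^2)$ of them. On the disk of radius $a/2-C\beta$ around each one, $\nu$ is at least the number of its settled particles. These disks are disjoint, so the Cauchy–Schwarz inequality gives

$$\int\nu^2d\mathbf z\ge\pi\Big(\frac a2-C\beta\Big)^2(1-2\beta)^2N^2\,\frac{\sqrt3a^2}{2L^2}.$$

By Eq. (4), $Q+1\ge2\sqrt3/\pi-O(\beta)$, which is Eq. (6).

For pulses of fixed duration, note that $\pi$ minimizes $F$ and has $g=1$. The proof of Lemma 2 applies to it with the bound $4\delta N$. Theorem 1(b) then gives the bound $5\delta N$ after every sufficiently long pulse. ∎

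The theorems also identify the source of volatility. Setting $T_*=0$ in Theorem 3 removes the barriers. A steep core alone therefore crystallizes at every temperature $0<T\le\theta\rho$, in a time independent of the system size. For these cores, a crystal-to-glass temperature seen in a simulation is a crossover that depends on the observation time. The logarithmic barriers make it a sharp transition, although the partition function of the cell stays analytic in $T$.

An infinite barrier is not needed for a long lifetime. The writing time $\tau$ and the bound $K$ can be chosen independently of the height $h$. The proofs of retention use only the conservation of the graphs. By Theorem 1(c), in a given cell both states are therefore kept for a time $e^{\lambda h}$, for any $\lambda<1/T_0-1/T_*$, with an added error probability that vanishes as $h\to\infty$. The ratio of retention time to writing time can be made arbitrarily large with bounded potentials and fixed temperatures.

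Theorem 1 also applies to the core $1/(1+r^6)$ at the density simulated in Ref. [6]. Choose $T_*$ below the operating temperature used there. As $w\to0$, the law after that whole sequence of pulses converges to the law without barriers, so the switching times observed there are unaffected. Cooling further to $T_*$ then locks the neighbor graphs permanently. With a finite comb of barriers, all pair distances up to any chosen range are kept to any chosen accuracy. This stores the crystal, the polydisperse glass, or any partly ordered state between them.

The results have limits. Crystallization is proved for steep cores at high density, and for the exponent $6$ it still rests on the simulations. The order obtained is local and allows large grains. The amorphous state of Theorem 2 is a frozen liquid rather than a glass of well-formed clusters. Our bound on $\tau$ is not explicit and should not be read as a practical estimate. Erasing an arbitrary configuration uses a hot pulse with $T_p\tau_p$ of order $L^2$.

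In conclusion, a two-dimensional system of identical particles with an isotropic cluster-forming interaction can be switched between amorphous and crystalline states by temperature alone, with arbitrarily small error and unlimited retention. The core determines the crystal that is written, while the barriers independently set the temperature below which it is kept. Whether layered superconductors or coated colloids can approximate such barriers remains to be explored.

&nbsp;

[1] M. Wuttig and N. Yamada, Nat. Mater. **6**, 824 (2007).

[2] C. N. Likos, B. M. Mladek, D. Gottwald, and G. Kahl, J. Chem. Phys. **126**, 224502 (2007).

[3] A. Sütő, Commun. Math. Phys. **305**, 657 (2011).

[4] D. Coslovich, M. Bernabei, and A. J. Moreno, J. Chem. Phys. **137**, 184904 (2012); R. Miyazaki, T. Kawasaki, and K. Miyazaki, Phys. Rev. Lett. **117**, 165701 (2016).

[5] R. Díaz-Méndez, F. Mezzacapo, W. Lechner, F. Cinti, E. Babaev, and G. Pupillo, Phys. Rev. Lett. **118**, 067001 (2017).

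[6] R. Díaz-Méndez, G. Pupillo, F. Mezzacapo, M. Wallin, J. Lidmar, and E. Babaev, *Phase-change switching in 2D via soft interactions*, arXiv:1808.07918.

[7] W. Wang et al., *Pinning effects in a two-dimensional cluster glass*, arXiv:2011.01664.

[8] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion* (Springer, 1999), Ch. XI.

[9] E. Zaccarelli, G. Foffi, F. Sciortino, and P. Tartaglia, Phys. Rev. Lett. **91**, 108301 (2003); I. Saika-Voivod, E. Zaccarelli, F. Sciortino, S. V. Buldyrev, and P. Tartaglia, Phys. Rev. E **70**, 041401 (2004).

[10] L. Li and W. Sun, *On stiff problems via Dirichlet forms*, arXiv:1804.02634.

[11] M. Fukushima, Y. Oshima, and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. (de Gruyter, 2011), Chs. 2–4 and 7.

[12] D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Sec. 5.2.

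[13] See, for example, T. Assiotis and K. Suzuki, *Collision and non-collision for diffusions on configuration space*, arXiv:2607.22333.

[14] B. Simon, J. Funct. Anal. **28**, 377 (1978).

[15] M. Penrose, *Random Geometric Graphs* (Oxford University Press, 2003).

[16] N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed. (Wiley, 2016), the proof of Turán's theorem.

[17] L. Fejes Tóth, *Lagerungen in der Ebene, auf der Kugel und im Raum* (Springer, 1953), Ch. III.

[18] R. A. Holley and D. W. Stroock, Commun. Math. Phys. **55**, 37 (1977); M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).
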